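\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Hutchcroft's improvement\\ to the Hammersley-Welsh bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hutchcroft (\emph{Electron.\ Commun.\ Probab.,} 2018) deduced from the
sub-ballisticity theorem of Duminil-Copin and Hammond that
\[
c_n\leq \exp\bigl[o(n^{1/2})\bigr]\mu_c^n,
\]
where $c_n$ counts the $n$-step self-avoiding walks on $\Z^d$, $d\geq 2$, and
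$\mu_c$ is the connective constant. We give a short, self-contained proof that
works in all these dimensions at once and does not use sub-ballisticity. The
main step is an injection that joins two diamond-confined walks at a right
angle to form a bridge in a diagonal direction.
\end{abstract}

\section{Introduction}

Let $d\geq 2$. A \textbf{self-avoiding walk} of length $|\omega|=n$ is a
sequence $\omega=(\omega_0,\ldots,\omega_n)$ of distinct vertices of $\Z^d$ in
which consecutive vertices are adjacent. Let $c_n$ count those with
$\omega_0=0$. Since $c_{n+m}\leq c_nc_m$, the \textbf{connective constant}
$\mu_c=\lim_n c_n^{1/n}$ exists and satisfies $c_n\geq\mu_c^n$ \cite{HM}. We
refer to \cite{MS} for background.

The ratio $c_n/\mu_c^n$ is expected to grow at most polynomially, but in low
dimensions only stretched exponential bounds are known. Hammersley and Welsh
\cite{HW} proved in 1962 that it is at most $\exp[O(n^{1/2})]$, and Kesten
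\cite{K2} lowered the exponent $1/2$ when $d\geq 3$. The first improvement to
cover $d=2$ was the following \cite[Theorem 1.2]{H}.

\begin{thm}[Hutchcroft]
\label{thm:main}
For every $d\geq 2$, we have $c_n\leq\exp\bigl[o(n^{1/2})\bigr]\mu_c^n$ as
$n\to\infty$.
\end{thm}

Hutchcroft's proof rests on the sub-ballisticity theorem of Duminil-Copin and
Hammond \cite{DCH}. Arik\"ok, Panagiotis, Pischke and Powell \cite{APPP} have
since made that theorem quantitative, and with it Theorem~\ref{thm:main}. For
$d=2$, longer arguments that use planarity give stronger bounds. Duminil-Copin,
Ganguly, Hammond and Manolescu \cite{DGHM} lowered the exponent for infinitely
many $n$, and a recent preprint of Lu \cite{Lu} replaces $o(n^{1/2})$ by
$o(n^{1/3})$ for all $n$.

The purpose of this note is to prove Theorem~\ref{thm:main} from first
principles. We assume nothing about self-avoiding walk except the existence of
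$\mu_c$, and the deepest tool we use is the strong law of large numbers.

Let us describe the argument and its sources. As in \cite{H}, an inequality of
Madras and Slade reduces the theorem to showing that the generating function of
bridges is $o(\eps^{-1})$ at distance $\eps$ from the critical point. By
Kesten's renewal structure \cite{K1}, this estimate is equivalent to the
statement that irreducible bridges have infinite mean length, which is
\cite[Theorem 2.5]{DCH}; see also \cite[Section 1.2]{APPP} and
\cite[Section 5.3]{Lu}. Thus the part of \cite{DCH} that unfolds zigzags can be
bypassed, and the difficulty lies in proving that the mean is infinite.
Duminil-Copin and Hammond suppose that it is finite, and use the law of large
numbers and ergodicity to find a positive density of \emph{diamond points} on
an infinite bridge. They then rotate the segment between two such points
through a right angle, and analyse this `stickbreaking' operation with a
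multi-valued map to contradict the law of large numbers. The quantitative proof
in \cite{APPP} dispenses with the limit theorems, but keeps stickbreaking and
counts its preimages more precisely.

We take from \cite{DCH} the diamond shape, the right-angle turn, and the idea
of obtaining diamonds from the law of large numbers. Our simplification is to
turn only once and to regard the result as a bridge in a \emph{diagonal}
direction. This map is injective, and it shows in a few lines, unconditionally,
that the generating function of diamonds is at most $\eps^{-1/2}$
(Lemma~\ref{lem:few}). A finite mean would force the same generating function
to be of order $\eps^{-1}$ (Lemma~\ref{lem:many}). No ergodic theory, density
of diamond points, or multi-valued map is needed.

\section{Proof}

\subsection{Proof of the classical bound}

We begin with two standard estimates, which we prove for completeness. All
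walks are translated to start at the origin, and $\omega\circ\omega'$ denotes
concatenation. The generating function of a set of walks is the sum of
$z^{|\omega|}$ over that set. We write $x$ and $y$ for the first two coordinate
functions on $\Z^d$, write $e_1=(1,0,\ldots,0)$, and set
\[
z_c=\mu_c^{-1}\qquad\text{and}\qquad z_\eps=(1-\eps)z_c
\quad\text{for }0<\eps<1.
\]

Given a linear function $f:\Z^d\to\Z$, we call a self-avoiding walk $\omega$ of
length $n\geq 0$ an \textbf{$f$-bridge} if
\[
f(\omega_0)<f(\omega_i)\leq f(\omega_n)\qquad\text{for all }1\leq i\leq n.
\]
The concatenation of two $f$-bridges is an $f$-bridge. (It is self-avoiding
because $f$ is strictly larger at every vertex after the junction than at any
vertex up to it.) If there are $N$ $f$-bridges of length $n$, it follows that
$N^k\leq c_{kn}$ for all $k$, and hence that $N\leq\mu_c^n$. Summing over $n$
gives
\begin{equation}
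\label{eq:fbridge}
\sum_{\omega\text{ an $f$-bridge}}z_\eps^{|\omega|}\leq\eps^{-1}.
\end{equation}
An $x$-bridge is called simply a \textbf{bridge}. Let $B(z)$ be the generating
function of bridges, and let $\chi(z)=\sum_{n\geq0}c_nz^n$. The next inequality
is \cite[eq.\ 3.1.13]{MS}, and its proof uses the decomposition of \cite{HW}.

\begin{prop}[Madras and Slade]
\label{prop:MS}
If $0<z<z_c$, then $z\chi(z)\leq\exp[2B(z)-2]$.
\end{prop}

\begin{proof}
Call a self-avoiding walk a \textbf{half-space walk} if $x(\omega_i)>0$ for all
$i\geq1$, and call $\max_i x(\omega_i)$ its height. Let $H(z)$ be the
generating function of half-space walks. Cut an arbitrary self-avoiding walk at
the last vertex where $x$ is minimal. The second part is a half-space walk, and
so is the first part once it is reversed and preceded by a step $e_1$. These
two half-space walks determine the original walk, so $z\chi(z)\leq H(z)^2$.

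Now cut a half-space walk of height $h\geq1$ at the last vertex where $x$ is
maximal. The first part is a bridge of height $h$. The second part, reflected
in the first coordinate, is a half-space walk of height less than $h$.
Repeating this encodes each half-space walk by a sequence of bridges with the
same total length and strictly decreasing positive heights. The heights
determine the order, so the \emph{set} of these bridges determines the walk.
Therefore $H(z)\leq\prod_\beta(1+z^{|\beta|})\leq\exp[B(z)-1]$, where $\beta$
ranges over the bridges of positive length.
\end{proof}

Since $c_nz_\eps^n\leq\chi(z_\eps)$, we obtain
\begin{equation}
\label{eq:reduction}
c_n\leq(1-\eps)^{-n-1}\exp\bigl[2B(z_\eps)\bigr]\mu_c^{n+1}
\end{equation}
for all $n\geq0$ and $0<\eps<1$. The Hammersley-Welsh bound follows, as in
\cite{H}, by using $B(z_\eps)\leq\eps^{-1}$ and taking $\eps=n^{-1/2}$.

\subsection{Proof of the improved bound}

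Our task is now to show that $\eps B(z_\eps)\to0$ as $\eps\to0$. Call a walk a
\textbf{diamond} if it is both an $(x+y)$-bridge and an $(x-y)$-bridge, and let
$D(z)$ be the generating function of diamonds. The key observation is that
diamonds satisfy a much better bound than \eqref{eq:fbridge}.

\begin{lemma}
\label{lem:few}
$D(z_\eps)\leq\eps^{-1/2}$ for every $0<\eps<1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the symmetry of $\Z^d$ that exchanges the first two
coordinates, and let $\omega$ and $\omega'$ be diamonds. Since $\sigma$
preserves $x+y$, the walk $\omega\circ\sigma(\omega')$ is an $(x+y)$-bridge.
Since $\sigma$ negates $x-y$, the junction is the last vertex of this walk at
which $x-y$ is maximal. The map
$(\omega,\omega')\mapsto\omega\circ\sigma(\omega')$ is therefore injective, and
\eqref{eq:fbridge} with $f=x+y$ gives $D(z_\eps)^2\leq\eps^{-1}$.
\end{proof}

To compare diamonds with bridges we use Kesten's decomposition \cite{K1}. A
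bridge of positive length is \textbf{irreducible} if it is not a concatenation
of two bridges of positive length. Every bridge $\omega$ factors uniquely into
$k\geq0$ irreducible bridges: the cuts must be made at exactly those times
$0<t<|\omega|$ such that $x(\omega_i)\leq x(\omega_t)<x(\omega_j)$ whenever
$i\leq t<j$. Writing $I(z)$ for the generating function of irreducible bridges,
we thus have $B(z)=\sum_{k\geq0}I(z)^k$. For $z<z_c$ this sum is finite by
\eqref{eq:fbridge}, so that $I(z)<1$. Hence
\begin{equation}
\label{eq:renewal}
B(z_\eps)=\frac{1}{1-I(z_\eps)}\qquad\text{and}\qquad I(z_c)\leq1,
\end{equation}
the latter by monotone convergence. Define
\[
m=\sum_{\gamma\text{ irreducible}}|\gamma|\,z_c^{|\gamma|}\in(0,\infty].
\]

\begin{lemma}
\label{lem:many}
If $I(z_c)=1$ and $m<\infty$, then $\liminf_{\eps\to0}\eps D(z_\eps)>0$.
\end{lemma}

\begin{proof}
Let $r\geq1$ be an integer, to be chosen below. Call a bridge $\omega$ with
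endpoint $w$ \textbf{good} if
\[
-r<f(v)<f(w)+r\qquad\text{for every vertex $v$ of $\omega$ and both }f=x\pm y.
\]
Attaching $r$ steps $e_1$ at each end of a good bridge produces a diamond.
Indeed, the new walk is a concatenation of bridges and so is self-avoiding.
Along it, $f$ starts at $0$, ends at $f(w)+2r$, lies strictly between these
values on the copy of $\omega$, and is strictly increasing on the two straight
segments. Distinct good bridges produce distinct diamonds.

Since $I(z_c)=1$, we can take independent random irreducible bridges
$\gamma_1,\gamma_2,\ldots$ with $\P(\gamma_i=\gamma)=z_c^{|\gamma|}$. Let
$W_k=\gamma_1\circ\cdots\circ\gamma_k$. Then $\E|W_k|=km$, and
$\P(W_k=\omega)=z_c^{|\omega|}$ for every bridge $\omega$ with exactly $k$
irreducible factors. We claim that $r$ can be chosen so that
\begin{equation}
\label{eq:good}
\P(W_k\text{ is good})\geq\tfrac12\qquad\text{for every }k\geq0.
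\end{equation}

Let $f$ be either of $x\pm y$, and let $X_i$ be the increment of $f$ along
$\gamma_i$. Each step changes $f$ by at most one, so $|X_i|\leq|\gamma_i|$ is
integrable. The increment of $x$ along $\gamma_i$ is at least one, and that of
$y$ has mean zero by reflection symmetry, so $\E X_i\geq1$. By the strong law
of large numbers, $(X_1+\cdots+X_{i-1})/i\to\E X_1$ and $|\gamma_i|/i\to0$
almost surely. Thus $X_1+\cdots+X_{i-1}-|\gamma_i|\to+\infty$ almost surely,
and we can fix $r$ such that, for both choices of $f$,
\begin{equation}
\label{eq:r}
\P\bigl(X_1+\cdots+X_{i-1}-|\gamma_i|\leq-r\text{ for some }i\geq1\bigr)
\leq\tfrac18.
\end{equation}
If $w$ is the endpoint of $W_k$ and $v$ is a vertex of its $i$th factor, then
\[
f(v)\geq X_1+\cdots+X_{i-1}-|\gamma_i|
\qquad\text{and}\qquad
f(w)-f(v)\geq X_{i+1}+\cdots+X_k-|\gamma_i|.
\]
By \eqref{eq:r}, the probability that $f(v)\leq-r$ for some vertex $v$ of $W_k$
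is at most $1/8$. The probability that $f(w)-f(v)\leq-r$ for some $v$ is also
at most $1/8$, because $(\gamma_k,\ldots,\gamma_1)$ has the same law as
$(\gamma_1,\ldots,\gamma_k)$. A union bound over these two events and the two
choices of $f$ proves \eqref{eq:good}.

Sorting the good bridges by their number of factors now gives
\[
D(z_\eps)\geq z_\eps^{2r}\sum_{\omega\text{ good}}z_\eps^{|\omega|}
=z_\eps^{2r}\sum_{k\geq0}
\E\Bigl[(1-\eps)^{|W_k|}\,\mathbf 1(W_k\text{ is good})\Bigr].
\]
Since $(1-\eps)^{|W_k|}\geq1-\eps|W_k|$, the $k$th expectation is at least
$1/2-\eps km$, which is at least $1/4$ when $0\leq k\leq1/(4m\eps)$. Hence
$\eps D(z_\eps)\geq z_\eps^{2r}/(16m)$. As $r$ does not depend on $\eps$, this
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:few} shows that $\eps D(z_\eps)\to0$, so by
Lemma~\ref{lem:many} either $I(z_c)<1$ or $m=\infty$. By \eqref{eq:renewal},
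\[
\frac{1}{\eps B(z_\eps)}
=\frac{1-I(z_c)}{\eps}
+\sum_{\gamma\text{ irreducible}}z_c^{|\gamma|}\,
\frac{1-(1-\eps)^{|\gamma|}}{\eps},
\]
and both terms on the right are non-negative. As $\eps\downarrow0$, the first
tends to infinity if $I(z_c)<1$, while the second tends to $m$ by monotone
convergence. In either case $B(z_\eps)=o(\eps^{-1})$.

Now fix $\delta>0$ and take $\eps=\delta n^{-1/2}$ in \eqref{eq:reduction},
with $n>\delta^2$. Then $B(z_\eps)=o(n^{1/2})$, and so
\[
\log\bigl(c_n/\mu_c^{n}\bigr)
\leq\log\mu_c-(n+1)\log\bigl(1-\delta n^{-1/2}\bigr)+2B(z_\eps)
=\delta n^{1/2}+o(n^{1/2})
\]
as $n\to\infty$. Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{remark}
Kesten \cite{K1} proved that $I(z_c)=1$, although we did not need this. The
alternative that actually holds is therefore $m=\infty$, so
Lemmas~\ref{lem:few} and~\ref{lem:many} also give a short proof of
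\cite[Theorem 2.5]{DCH}. They do not by themselves give sub-ballisticity, for
which one must add the unfolding argument of \cite[Section 3]{DCH}.
\end{remark}

\end{document}
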